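\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zn}{\mathbb Z_n}
\newcommand{\CA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations}{Notations}

\begin{document}
\title[Discrepancy in modular arithmetic progressions]
{A Short Proof of the Discrepancy Bounds for Modular Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox, Xu and Zhou determined the discrepancy of arithmetic progressions in
$\Zn$ up to a factor $n^{o(1)}$ for every $n$, and up to a constant factor
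for prime powers. We give a short, self-contained proof of their bounds.
The upper bound comes from a greedy pairing and a direct pigeonhole
argument. The lower bound comes from grouping the Fourier coefficients of a
coloring by the order of the frequency, and it has a better constant than
the original one.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a finite set. We call a map $\chi:\Omega\to\{-1,0,1\}$ a
partial coloring, and a coloring if it never takes the value $0$. Writing
$\chi(A)=\sum_{x\in A}\chi(x)$, a family $\CA$ of subsets of $\Omega$ has
discrepancy
\[
\disc(\CA):=\min_{\chi:\Omega\to\{1,-1\}}\ \max_{A\in\CA}|\chi(A)|.
\]

For the arithmetic progressions in $\{1,\dots,n\}$ this quantity has order
$n^{1/4}$. The lower bound is due to Roth \cite{Roth}. Beck \cite{Beck}
introduced the partial coloring method to match it up to logarithms, and
Matou\v{s}ek and Spencer \cite{MS} removed the logarithms. Factorization
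norms give short proofs of upper bounds of this kind, but they lose a
factor $\sqrt{\log n}$; see Li and Nikolov \cite{LN}.

We are concerned with the modular problem. Let $\CA_n$ consist of the sets
$\{a+jb:0\le j<l\}$, where $a,b\in\Zn$ and $l$ is at most the additive
order of $b$. Hebbinghaus and Srivastav \cite{HS} showed that
$\disc(\CA_p)=\Omega(\sqrt p)$ for primes $p$. Fox, Xu and Zhou \cite{FXZ}
proved a matching upper bound, and found that for general $n$ the answer is
governed by the divisors of $n$ nearest to $n^{2/3}$. In their main
theorem, $d(n)$ counts the divisors of $n$ and $\omega(n)$ counts its
distinct prime factors.

\begin{theorem}[Fox, Xu and Zhou]\label{thm:main}
For some absolute constant $c>0$ and all positive integers $n$,
\[
\frac{1}{8\sqrt{d(n)}}\cdot\min_{r|n}\Bigl(\frac nr+\sqrt r\Bigr)
\le\disc(\CA_n)\le
\min_{r|n}\Bigl(\frac nr+c\sqrt r\cdot2^{\omega(r)}\Bigr).
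\]
\end{theorem}

For prime powers they obtained the exact order of magnitude.

\begin{theorem}[Fox, Xu and Zhou]\label{thm:pp}
Uniformly over primes $p$ and integers $k\ge1$,
\[
\disc(\CA_{p^k})=\Theta\bigl(p^{(k-\lfloor k/3\rfloor)/2}\bigr).
\]
\end{theorem}

We give a simpler proof of both theorems, with $1+\pi$ in place of $8$ and
with $c=4000$. It uses no result from discrepancy theory, and the most
advanced tool in it is Doob's maximal inequality. It differs from the proof
in \cite{FXZ}, the only earlier one we know, in three places.

First, the upper bound in \cite{FXZ} starts from the entropy lemma of
Matou\v{s}ek and Spencer, applied to a dyadic decomposition of the
progressions with a separate tolerance at each scale. We use a single
tolerance. All the partial sums of a coloring along one common difference
are described by one word, which is usually empty, and we apply the
pigeonhole principle to these words.

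Second, the upper bound needs a coloring of $\Z_r$ that also has sum at
most $1$ in absolute value on every congruence class. In \cite{FXZ} it is
assembled from colorings of $d(r)$ boxes, each made of signed translates of
a smaller box, and the errors are summed by an Euler product. We pair
points greedily and obtain small blocks for which \emph{every} choice of
signs balances the congruence classes. The signs are then chosen for the
whole group at once.

Third, the lower bound in \cite{FXZ} averages over all common differences.
It therefore has to handle progressions that wrap around, and to cancel the
resulting divisor sums. We test each frequency against just two
progressions, neither of which wraps around.

\begin{remark}
The reduction from $\Zn$ to a coloring of $\Z_r$ that is balanced on
congruence classes is due to Fox, Xu and Zhou, and we keep it. So is the
idea of alternating signs in each prime power coordinate, which produces
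the factor $2^{\omega(r)}$. Other borrowed ideas are credited where they
appear.
\end{remark}

\begin{notations}
A \emph{block} is a partial coloring that is not identically zero. Its
\emph{size} is the size of its support, and blocks are \emph{disjoint} if
their supports are pairwise disjoint. A \emph{congruence class} in $\Z_r$
is a coset of a subgroup. We write $\phi$ for Euler's function and
$\|X\|_6=(\mathbb E|X|^6)^{1/6}$ for a random variable $X$. Results in
\cite{FXZ} are numbered as in the arXiv version.
\end{notations}

\subsection*{Organization}
Section~\ref{sec:signs} shows how to choose signs for any disjoint blocks
(Corollary~\ref{cor:signs}). Section~\ref{sec:upper} constructs the blocks
and proves the upper bounds (Theorem~\ref{thm:upper}).
Section~\ref{sec:lower}, which is independent of these two, proves the
lower bounds (Corollaries~\ref{cor:lower} and~\ref{cor:lower-pp}).
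Section~\ref{sec:remarks} comments on the remaining gap.

\section{A First Step: Signs for Disjoint Blocks}\label{sec:signs}

Let $S_t$ be the sum of the first $t$ terms of a sequence of independent
uniform signs. Doob's inequality \cite[Section 4.4]{Durrett} states that
$\|\max_{t\le s}|S_t|\|_6\le\frac65\|S_s\|_6$. Since
$\mathbb E S_s^6=15s^3-30s^2+16s\le15s^3$, it gives
\begin{equation}\label{eq:doob}
\Bigl\|\max_{0\le t\le s}|S_t|\Bigr\|_6\le2\sqrt s.
\end{equation}

The next lemma gives signs to a quarter of the blocks. As in Beck
\cite{Beck} and Spencer \cite{Spencer}, we find two distant sign vectors
with nearly the same sums and take half their difference. For earlier work
on partial sums and on families of orders, see \cite{Spencer2,SST}. The
words below resemble those by which Kolmogorov and Tikhomirov \cite{KT}
encode Lipschitz functions, except that our mesh depends on the function.

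\begin{lemma}\label{lem:partial}
Let $\Omega$ be a finite set with $N$ linear orders, and let
$f_1,\dots,f_m$ be disjoint blocks on $\Omega$ of size at most $K$, where
$1\le m\le N$. Then there is $\eta\in\{-1,0,1\}^m$ with at least $m/4$
nonzero entries such that
\[
\Bigl|\sum_{i=1}^m\eta_if_i(I)\Bigr|\le45Km^{1/6}N^{1/3}
\]
for every initial segment $I$ of each of the orders.
\end{lemma}

\begin{proof}
If $m\le45$ we may take all $\eta_i=1$, so assume $m>45$. Delete the points
outside the supports, so that $|\Omega|\le Km$. For $\eps\in\{1,-1\}^m$ let
$\chi_\eps=\sum_i\eps_if_i$, and put
\[
\Delta=30Km^{1/6}N^{1/3},\qquad\delta=\frac{m}{500N}.
\]

\emph{A word for each order.} Consider one of the orders. For each
$1\le k\le|\Omega|$, fix a partition of $\Omega$ into $k$ consecutive
intervals of size at most $\lceil|\Omega|/k\rceil\le2Km/k$. Call $k$
\emph{good} for $\eps$ if $|\chi_\eps(J)|\le\Delta$ whenever $J$ is an
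initial segment of one of these $k$ intervals, and \emph{bad} otherwise.
The value $k=|\Omega|$ is always good. Take the least good $k$, and let
$\sigma_j$ be the sum of $\chi_\eps$ over the first $j$ intervals. As
$|\sigma_j-\sigma_{j-1}|\le\Delta$, the numbers
\[
\lfloor\sigma_j/\Delta\rfloor-\lfloor\sigma_{j-1}/\Delta\rfloor,
\qquad1\le j\le k-1,
\]
form a word of length $k-1$ in the letters $-1,0,1$. This word determines
$k$, and it determines $\lfloor\sigma_j/\Delta\rfloor$ for $0\le j<k$. An
initial segment $I$ of $\Omega$ consists of the first $j$ intervals, for
some $j<k$, and an initial segment of the next one. So if $\eps$ and
$\eps'$ have the same word, then
\begin{equation}\label{eq:close}
|\chi_\eps(I)-\chi_{\eps'}(I)|\le3\Delta
\quad\text{for all initial segments }I.
\end{equation}

\emph{The words are short.} Choose $\eps$ uniformly at random and fix $k$.
An interval of size $s\le2Km/k$ can be split into $K$ sets, of sizes
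$s_1,\dots,s_K\ge0$, each meeting every support at most once. On each of
these sets the values of $\chi_\eps$ are independent uniform signs. By
\eqref{eq:doob}, the triangle inequality and Cauchy--Schwarz,
\[
\Bigl\|\max_J|\chi_\eps(J)|\Bigr\|_6
\le\sum_{i=1}^K2\sqrt{s_i}\le2\sqrt{Ks}\le3K\sqrt{m/k},
\]
where $J$ runs over the initial segments of the interval. Markov's
inequality and a union bound over the $k$ intervals give
\[
\mathbb P(k\text{ is bad})\le
k\biggl(\frac{3K\sqrt{m/k}}{\Delta}\biggr)^6=\frac{\delta^2}{4k^2}.
\]
The length of the word is at most the number of bad values of $k$, so its
expectation is at most $\delta^2/2$. Now list the words of $\eps$ for all
$N$ orders. By Markov's inequality again, the list has total length at most
$\delta^2N$ for at least $2^{m-1}$ vectors $\eps$.

\emph{The pigeonhole step.} Give a list of $N$ words with total length $t$
the weight $\delta^t$. The weights of all possible lists add up to
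$(1-3\delta)^{-N}$. Hence the number of lists of total length at most
$\delta^2N$ is at most
\[
\delta^{-\delta^2N}(1-3\delta)^{-N}\le e^{\delta N}e^{4\delta N}=e^{m/100},
\]
where we used $\delta\le1/500$. Some list is therefore shared by at least
$2^{m-1}e^{-m/100}>1.8^m$ vectors. On the other hand, a Hamming ball of
radius $m/4$ has size
\[
\sum_{j\le m/4}\binom mj\le2^{m/4}\sum_{j=0}^m\binom mj2^{-j}
=\bigl(\tfrac32\cdot2^{1/4}\bigr)^m<1.8^m.
\]
So two vectors $\eps,\eps'$ with the same list differ in more than $m/4$
places. By \eqref{eq:close}, the vector $\eta=(\eps-\eps')/2$ is as
required.
\end{proof}

To pass to progressions we use one order for each common difference, as in
the proof of \cite[Lemma 2.2]{FXZ}.

\begin{corollary}\label{cor:signs}
Let $f_1,\dots,f_m$ be disjoint blocks on $\Z_r$ of size at most $K$. There
are signs $\eps_i\in\{1,-1\}$ such that $\chi=\sum_i\eps_if_i$ satisfies
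\[
\max_{A\in\CA_r}|\chi(A)|\le4000K\sqrt r.
\]
\end{corollary}

\begin{proof}
For each $b\in\Z_r$, order $\Z_r$ by listing the cosets of
$\langle b\rangle$ one after another, each in the form $a,a+b,a+2b,\dots$.
This gives $N=r\ge m$ orders. Apply Lemma~\ref{lem:partial}, set
$\eps_i=\eta_i$ whenever $\eta_i\ne0$, and repeat with the remaining
blocks. At most $(3/4)^jr$ blocks remain after $j$ rounds, so in the end
every initial segment $I$ satisfies
\[
|\chi(I)|\le45K\sqrt r\sum_{j\ge0}(3/4)^{j/6}\le1000K\sqrt r.
\]
A progression with common difference $b$ is a disjoint union of at most two
intervals in the order attached to $b$, and each interval is the difference
of two initial segments.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

We now prove the upper bound in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
If $r$ is a positive divisor of $n$, then
\[
\disc(\CA_n)\le\frac nr+4000\sqrt r\cdot2^{\omega(r)}.
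\]
\end{theorem}

This contains the upper bound in Theorem~\ref{thm:pp}, because for $n=p^k$
the divisor $r=p^{k-\lfloor k/3\rfloor}$ satisfies $n/r\le\sqrt r$. The
blocks that we need come from the following lemma.

\begin{lemma}\label{lem:blocks}
There are blocks $f_1,\dots,f_m$ of size at most $2^{\omega(r)}$ whose
supports partition $\Z_r$, such that $\sum_i|f_i(C)|\le1$ for every
congruence class $C$ in $\Z_r$.
\end{lemma}

The deduction of the theorem follows \cite[Lemma 3.2]{FXZ}.

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Lemma~\ref{lem:blocks}]
Apply Corollary~\ref{cor:signs} to these blocks. We obtain a coloring
$\chi=\sum_i\eps_if_i$ of $\Z_r$ with
\[
|\chi(C)|\le1\quad\text{and}\quad|\chi(A)|\le4000\sqrt r\cdot2^{\omega(r)}
\]
for all congruence classes $C$ and all $A\in\CA_r$. Give $x\in\Zn$ the
color $\chi(x\bmod r)$.

Consider a progression $\{a+jb:0\le j<l\}\in\CA_n$, and let $t$ be the
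additive order of $b$ modulo $r$. Then $(n/r)tb=0$ in $\Zn$, so
$l\le(n/r)t$. Modulo $r$, the progression therefore makes at most $n/r$
complete passes through a congruence class of size $t$, followed by fewer
than $t$ terms, which form a member of $\CA_r$. Each complete pass
contributes at most $1$ in absolute value, and the bound follows.
\end{proof}

It remains to construct the blocks. For prime powers we use the folklore
pairing argument for nested families of sets. We then take products, as is
done for colorings of product set systems in \cite{DSW}.

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
The case $r=1$ is trivial. Suppose next that $r$ is a prime power, so that
any two congruence classes are nested or disjoint. Visit the classes in
order of increasing size, and in each one pair up unpaired points until at
most one is left. Take the block $1_{\{x\}}-1_{\{y\}}$ for each pair
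$\{x,y\}$, and the block $1_{\{z\}}$ if a point $z$ is left at the end.

Every class visited before a class $C$ lies inside $C$ or is disjoint from
it. So just after its visit, $C$ consists of whole pairs and at most one
further point. These pairs contribute $0$ to $\sum_i|f_i(C)|$, and the
block of the further point contributes $1$.

In general, write $\Z_r=\Z_{q_1}\times\dots\times\Z_{q_k}$ by the Chinese
remainder theorem, where $k=\omega(r)$ and the $q_j$ are powers of distinct
primes. Take all functions
\[
f(x_1,\dots,x_k)=g_1(x_1)\cdots g_k(x_k),
\]
where $g_j$ is one of the blocks just constructed on $\Z_{q_j}$. Their
supports partition $\Z_r$ and have size at most $2^k$. Every congruence
class is a product $C=C_1\times\dots\times C_k$ of congruence classes, so
\[
\sum_f|f(C)|=\prod_{j=1}^k\sum_{g_j}|g_j(C_j)|\le1.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds follow from one inequality, which takes the place of
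\cite[Proposition 4.7]{FXZ}. Like Roth \cite{Roth}, we apply Plancherel's
theorem to the translates of a progression. We do so for a subgroup, as is
also done in \cite{FXZ}, and for a progression along which a given
character goes halfway around the circle.

\begin{notations}
We write $e(t)=e^{2\pi it}$ and
$\widehat\chi(\xi)=\frac1n\sum_{x\in\Zn}\chi(x)e(-\xi x/n)$. With this
normalization, every coloring of $\Zn$ has
$\sum_\xi|\widehat\chi(\xi)|^2=1$.
\end{notations}

\begin{proposition}\label{prop:lower}
For every positive integer $n$,
\begin{equation}\label{eq:lower}
\frac1{\disc(\CA_n)^2}\le
\sum_{r|n}\min\Bigl(\frac{r^2}{n^2},\ \frac{\pi^2\phi(r)}{r^2}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ be a coloring that attains $T=\disc(\CA_n)$. The translates of a
progression $A\in\CA_n$ are again in $\CA_n$, so Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
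\sum_{\xi\in\Zn}|\widehat\chi(\xi)|^2\,
\Bigl|\sum_{x\in A}e(\xi x/n)\Bigr|^2
=\frac1n\sum_{a\in\Zn}|\chi(a+A)|^2\le T^2.
\end{equation}
For $r|n$, the elements of order $r$ in $\Zn$ are the $\phi(r)$ elements
$\xi=un/r$ with $\gcd(u,r)=1$. Let $\mu_r$ be the sum of
$|\widehat\chi(\xi)|^2$ over them. Since $\sum_{r|n}\mu_r=1$, it is enough
to show that
\[
\mu_r\le T^2\cdot\frac{r^2}{n^2}\qquad\text{and}\qquad
\mu_r\le T^2\cdot\frac{\pi^2\phi(r)}{r^2}.
\]

For the first bound, let $A$ be the set of multiples of $r$. The inner sum
in \eqref{eq:plancherel} then equals $n/r$ for every $\xi$ of order $r$.

For the second, fix $\xi=un/r$ of order $r$ and choose an integer $b$ with
$ub\equiv1\pmod r$. Let $A=\{jb:0\le j<r/2\}$. Its terms are distinct
modulo $r$, and hence in $\Zn$. The inner sum at $\xi$ is now
$\sum_{0\le j<r/2}e(j/r)$. Its absolute value is $1/\sin(\pi/r)$ for even
$r$, is $1/(2\sin(\pi/2r))$ for odd $r>1$, and is $1$ for $r=1$. In every
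case this is at least $r/\pi$. Keeping only the term $\xi$ in
\eqref{eq:plancherel}, we get $|\widehat\chi(\xi)|\le\pi T/r$. Now square
and sum over the $\phi(r)$ choices of $\xi$.
\end{proof}

\begin{remark}
We used only that $|\chi(x)|=1$ for all $x$. So, like those in \cite{FXZ},
the lower bounds hold also for colorings by complex numbers of modulus $1$.
\end{remark}

\begin{corollary}[Lower bound in Theorem~\ref{thm:main}]\label{cor:lower}
For every positive integer $n$,
\[
\disc(\CA_n)\ge\frac1{(1+\pi)\sqrt{d(n)}}\cdot
\min_{r|n}\Bigl(\frac nr+\sqrt r\Bigr).
\]
\end{corollary}

\begin{proof}
Let $T=\disc(\CA_n)$. Some $r|n$ contributes at least $1/(T^2d(n))$ to the
sum in \eqref{eq:lower}. As $\phi(r)\le r$, this $r$ satisfies both
$n/r\le T\sqrt{d(n)}$ and $\sqrt r\le\pi T\sqrt{d(n)}$. Add the two
inequalities.
\end{proof}

\begin{corollary}[Lower bound in Theorem~\ref{thm:pp}]\label{cor:lower-pp}
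If $n=p^k$ is a prime power, then
$\disc(\CA_n)\ge\frac15\,p^{(k-\lfloor k/3\rfloor)/2}$.
\end{corollary}

\begin{proof}
Let $t=\lfloor k/3\rfloor$ and $R=p^{k-t}$, and note that $2t+2\ge k-t$.
Summing two geometric series, we bound the right side of \eqref{eq:lower}
by
\[
\sum_{r|n,\ r<R}\frac{r^2}{n^2}+\sum_{r|n,\ r\ge R}\frac{\pi^2}{r}
\le\frac2{p^{2t+2}}+\frac{2\pi^2}R\le\frac{25}R.\qedhere
\]
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Fox, Xu and Zhou \cite[Problem 5.1]{FXZ} asked for the order of magnitude
of $\disc(\CA_n)$ for all $n$, and we do not settle this.
Theorem~\ref{thm:main} suggests the answer $\min_{r|n}(n/r+\sqrt r)$. The
factor $\phi(r)$ in Proposition~\ref{prop:lower}, which we have so far
bounded by $r$, rules this out. In particular, $2^{\omega(r)}$ cannot be
replaced by a constant in Theorem~\ref{thm:main}.

\begin{proposition}
The ratio of $\disc(\CA_n)$ to $\min_{r|n}(n/r+\sqrt r)$ is unbounded.
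\end{proposition}

\begin{proof}
Fix an integer $y\ge2$. The sum of the reciprocals of the primes diverges,
so there is an integer $Q$ with $\phi(Q)\le Q/y$ whose prime factors all
exceed $y$. Let $q$ be a prime that is large in terms of $Q$, and choose a
prime $p$ with $q^2\le Qp\le2q^2$ by Bertrand's postulate. For $n=Qpq$, the
divisor $Qp$ shows that $\min_{r|n}(n/r+\sqrt r)\le3q$.

In \eqref{eq:lower}, the term $r=Qp$ is at most $\pi^2/(yq^2)$. The other
divisors of $Qp$ have the form $Qp/k$ with $k>y$, and together they
contribute at most $\sum_{k>y}(kq)^{-2}\le1/(yq^2)$. The remaining divisors
of $n$ are $sq$ and $spq$ with $s|Q$. Their terms are at most $p^{-2}$ and
$\pi^2/(pq)$ respectively, for a total of $O_Q(q^{-3})$. For large $q$ the
whole sum is thus at most $16/(yq^2)$. Hence $\disc(\CA_n)\ge q\sqrt y/4$,
and the ratio is at least $\sqrt y/12$.
\end{proof}

\end{document}
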